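# Finding a Path with Forbidden Labels Is Fixed-Parameter Tractable over Every Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a group-labeled graph, the label of a path is the product of the group elements along it. Kawase, Kobayashi, and Yamaguchi showed that an $s$–$t$ path avoiding two given labels can be found in polynomial time over any group. We give a deterministic algorithm for $q$ forbidden labels that runs in time $f(q)\cdot n^{O(1)}$. The group may be infinite and non-abelian, $f$ does not depend on it, and the exponent is an absolute constant. The main ingredient is a unique linkage theorem whose bound is uniform over all groups. We also show that the result does not extend to disjoint paths: over one fixed group, finding five disjoint paths with a single label forbidden on one of them is NP-complete.

## 1 Introduction

### 1.1 Background

Many constraints on paths, such as parity, homotopy on a surface, or visiting given edges in a given order, can be expressed by labeling the edges with elements of a group $\Gamma$. The basic problem is to find an $s$–$t$ path whose label lies outside a given finite set $F\subseteq\Gamma$.

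For $|F|=1$ this is easy, and Iwata and Yamaguchi [11] can even find a shortest such path. Kawase, Kobayashi, and Yamaguchi [14] solved the case $|F|=2$, which already contains the 2-disjoint paths problem. Both results hold for every group.

For larger $F$, the algorithms in the literature need commutativity. Huynh [10] finds disjoint paths with prescribed labels in a fixed finite abelian group, in polynomial time with an exponent depending on the group. Liu and Yoo [16] find disjoint paths avoiding boundedly many values in an abelian group in time $O(n^8)$. They work in the unoriented model, where an edge contributes the same element in both directions.

### 1.2 Our contribution

Let $l(G;s,t)$ denote the set of labels of $s$–$t$ paths in $G$, and let $n=|V(G)|+|E(G)|$.

**Theorem 1.** *There are a computable function $f$ and a deterministic algorithm with the following property. Given a $\Gamma$-labeled graph $G$, vertices $s,t$, and a set $F\subseteq\Gamma$ with $|F|\le q$, the algorithm finds an $s$–$t$ path whose label is not in $F$, or concludes that $l(G;s,t)\subseteq F$. It runs in time $f(q)\cdot n^{O(1)}$, where $f$ is independent of $\Gamma$ and the exponent is an absolute constant.*

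Forbidding the labels found so far gives the following.

**Corollary 2.** *In time $f(q)\cdot n^{O(1)}$ one can find $\min\{q,|l(G;s,t)|\}$ paths from $s$ to $t$ with distinct labels.*

Unless P = NP, the function $f$ cannot be polynomial. Indeed, label every arc of a digraph on $\nu$ vertices by $1\in\mathbb Z$ and forbid $-\nu,\dots,\nu-2$. The remaining paths are the directed Hamiltonian paths. Our $f$ is very large, and we optimize neither it nor the exponent.

We follow the irrelevant vertex method of Robertson and Seymour [20]. Over a finite group, a partial solution has boundedly many possible labels, and this supports both dynamic programming and rerouting by pigeonhole. Over an infinite group this can fail even when $|l(G;s,t)|=2$. At each step we therefore isolate quantities that can be read off from the labels of actual $s$–$t$ paths. The main technical result is Theorem 8, a version of the unique linkage theorem [21, 13] whose bound depends only on $|F|$. Its proof uses neither the unlabeled theorem nor the graph minor structure theorem.

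### 1.3 Disjoint paths problem

As observed in [14], a label constraint on one path can encode $k$ disjoint paths. Given terminal pairs $(s_i,t_i)$, join $t_i$ to $s_{i+1}$ by an edge labeled with a new free generator $x_i$. If $\Gamma$ is finite, the labels of $s_1$–$t_k$ paths lie in a set of size bounded in terms of $|\Gamma|$ and $k$. We can forbid all of them except $\gamma_1x_1\gamma_2\cdots x_{k-1}\gamma_k$. Thus Theorem 1 contains the result of [10].

The same encoding shows that the *shortest* path version of Theorem 1 is W[1]-hard, because finding $k$ disjoint shortest paths is W[1]-hard [17].

One may also hope to extend Theorem 1 to $k$ disjoint paths, each with its own forbidden labels, as in [16]. This fails unless P = NP.

**Theorem 3.** *There is a group $\Gamma$, with an encoding in which its operations take polynomial time, for which the following problem is NP-complete. Given a $\Gamma$-labeled planar graph, five terminal pairs, and $\beta\in\Gamma$, decide whether the pairs can be joined by disjoint paths so that the first path has label different from $\beta$.*

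### 1.4 Organization

Section 2 gives basic tools and treats graphs of bounded treewidth. Section 3 states the structural results, from which Section 4 derives Theorem 1. These results are proved in Sections 5 and 6. Section 7 proves Theorem 3.

## 2 Preliminaries

### 2.1 Terms and notations

A *$\Gamma$-labeled graph* is a finite multigraph in which the two directions of each edge carry mutually inverse elements of $\Gamma$. The label $\psi(W)$ of a walk is the product of its edge labels from left to right. A subgraph is *$H$-labeled* if all its edge labels lie in the subgroup $H$.

*Shifting* by $g\colon V(G)\to\Gamma$ replaces the label $\gamma$ of each edge from $u$ to $v$ by $g(u)\gamma g(v)^{-1}$. This translates $l(G;s,t)$ on both sides, and we translate $F$ with it. Any forest can be shifted to have all labels $1$.

"Disjoint" means vertex-disjoint. We write $N(U)$ for the set of neighbors of $U$ outside $U$. A *separation* $(V_1,V_2)$ has $V_1\cup V_2=V(G)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its *order* is $|V_1\cap V_2|$. We often use the fact that a path with both ends in a block stays in that block. For treewidth, brambles, and walls, see [3, 12].

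An $s$–$t$ path is *allowed* if its label is not in $F$. We say that $G$ *overflows* if $|l(G;s,t)|>q$. A vertex $v\ne s,t$ is *irrelevant* if, for every $F$ with $|F|\le q$, the graph $G-v$ has an allowed path whenever $G$ does. Taking $F=l(G-v;s,t)$ shows that in this case either both graphs overflow or they have the same label set.

### 2.2 Assumptions

As in [14], multiplication, inversion, and equality tests in $\Gamma$ take constant time. Let $G+st$ be $G$ with an extra edge $st$. Every $s$–$t$ path lies in the block containing this edge. Apart from trivial cases, we may therefore assume that **$G+st$ is 2-connected**.

"Bounded" means bounded by a computable function of $q$ and the other parameters named in the statement. It never involves $\Gamma$ or $G$. "Efficiently" means in time $n^{O(1)}$ multiplied by a bounded factor. In Ramsey arguments, "many" means as many as we wish, provided the original family is large enough.

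### 2.3 Chains

For a connected subgraph $K$ and $x\in V(K)$, let $\Gamma(K,x)$ be the group of labels of closed walks at $x$ in $K$. Its order $h(K)$ does not depend on $x$ and does not increase on passing to a connected subgraph. Shifting along a spanning tree makes $K$ a $\Gamma(K,x)$-labeled graph whose edge labels generate this group. So we can efficiently list the group or find that $h(K)>q$.

**Lemma 4.** *Let $K$ be 2-connected and let $x\ne y$ be vertices of $K$. In polynomial time one can list $x$–$y$ paths whose quotients $\psi(Q)\psi(Q')^{-1}$ generate $\Gamma(K,x)$.*

*Proof.* Order the vertices from $x$ to $y$ so that every other vertex has an earlier and a later neighbor [15]. Choose a spanning tree of increasing paths $T_v$ from $x$ to $v$, and increasing paths $O_v$ from $v$ to $y$. For each edge $uv$ with $u<v$, list $T_u\,uv\,O_v$ and $T_vO_v$. Their quotient is the label of the fundamental closed walk of $uv$. ∎

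A *chain* is a path or cycle $Q$ together with disjoint 2-connected subgraphs, its *beads*. Each bead meets $Q$ exactly in a subpath with at least one edge.

**Lemma 5.**

1. *If $Q$ is a path with $m$ beads, each with $h\ge\eta$, then rerouting $Q$ inside the beads gives at least $\min\{m+1,\eta\}$ labels.*
2. *If $Q$ is a cycle with $2q+2$ beads, each with $h>q$, then $G$ overflows.*

*Proof.* (1) Let $X$ be the set of labels obtainable up to the entrance $x$ of a bead $K$, and let $S$ be the set of labels of paths across $K$. If $|XS|=|X|$, then $X\sigma=X\sigma'$ for all $\sigma,\sigma'\in S$. Lemma 4 then gives $X\Gamma(K,x)=X$, so $|X|\ge\eta$. Hence the set grows at every bead until it has at least $\eta$ elements.

(2) The union of the chain is 2-connected. Take two disjoint paths from $\{s,t\}$ that meet it only in their ends $x,y$. Some stretch of the chain with $q$ consecutive beads avoids $x$ and $y$. Join $\{x,y\}$ to the two ends of this stretch by disjoint paths in the rest of the chain, and apply (1). ∎

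In particular, suppose that a path with $q$ beads lies in an $H$-labeled graph, where $|H|\le q$, and that each bead has $h=|H|$. Then the path can be given any label in $H$.

### 2.4 Graphs of bounded treewidth

**Lemma 6.** *Suppose that $G$ does not overflow. Let $C\subseteq V(G)\setminus\{s,t\}$ be such that $G[C]$ and $(G+st)-C$ are connected. For distinct $u,v\notin C$, the $u$–$v$ paths with nonempty interior contained in $C$ have at most $q^2$ labels.*

*Proof.* By 2-connectivity, $G-C$ has disjoint paths $R_s,R_t$ from $s,t$ to neighbors of $C$. Take a shortest path in $G-C$ from $u$ to $R_s\cup R_t$. By symmetry it ends on $R_s$. Let $T$ be its union with $R_s$, and take a shortest path in $G-C$ from $v$ to $T\cup R_t$.

If this path ends on $R_t$, we have fixed disjoint $s$–$u$ and $v$–$t$ paths outside $C$. Then there are at most $q$ labels.

Otherwise, $G-C$ has an $s$–$u$ path $T_u$ and an $s$–$v$ path $T_v$, both disjoint from $R_t$. Given a path $Q$ as in the statement, extend $R_t$ inside $C$ until it first meets $Q$, at a vertex $y$. We obtain two $s$–$t$ paths, one through $T_u$ and $Q[u,y]$, and one through $T_v$ and $Q[v,y]$. Their labels $\alpha,\beta$ satisfy
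$$\alpha\beta^{-1}=\psi(T_u)\,\psi(Q)\,\psi(T_v)^{-1}.$$
So $(\alpha,\beta)$ determines $\psi(Q)$. ∎

**Proposition 7.** *If $G$ has treewidth at most $\omega$, one can efficiently compute $l(G;s,t)$ or conclude that $G$ overflows.*

*Proof.* Compute a tree decomposition of $G+st$ [1]. Reduce the associated chordal completion to a minimal one and take its clique tree, rooted at a bag containing $s,t$. Bags have at most $\omega+2$ vertices. For the intersection $S$ of two adjacent bags, each side contains a component of $(G+st)-S$ with neighborhood $S$ (see [8], and [4] for a related use). Consequently, Lemma 6 applies to each component of the graph induced by the vertices that occur only strictly below a given bag.

Fix $u,v$ in a bag, and two disjoint paths from $\{s,t\}$ to $\{u,v\}$. These paths meet at most $\omega+2$ of the components below the bag. Suppose that $G$ does not overflow. The edges $uv$ and the $u$–$v$ paths through the other components then have at most $q$ labels in total. Hence the $u$–$v$ paths with interior below the bag have at most $q+(\omega+2)q^2$ labels.

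Now run the usual dynamic program, adding children one at a time. A table entry is a set of triples $(u,v,\gamma)$ realized by internally disjoint paths that have ends in the bag, have interior below it, and form a linear forest. If some pair exceeds the bound above, report overflow. Otherwise all tables have bounded size, and the root table gives $l(G;s,t)$. ∎

## 3 Structural results

### 3.1 Graphs with a unique allowed path

**Theorem 8.** *For every $q$ there is a computable $w$ with the following property. Let $G$ be a $\Gamma$-labeled graph of maximum degree at most four, and let $|F|\le q$. If $G$ has exactly one allowed path, and this path contains every vertex, then $G$ has treewidth at most $w$.*

This theorem needs no connectivity assumption.

### 3.2 Flat walls and clique minors

A *clique* of size $p$ is a family of $p$ disjoint connected vertex sets, its *branch sets*, every two of which are joined by an edge.

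A wall $W$ is *flat* in a graph $G'$ if there is a separation $(X,Y)$ with $W\subseteq G'[Y]$ such that the *compass* $G'[Y]$ can be laid out in a disc as follows [12, 22].

- The compass is an edge-disjoint union of subgraphs, the *flaps*. Each flap occupies its own subdisc and has at most three vertices, its *nodes*, on the boundary of that subdisc.
- Distinct flaps, and their subdiscs, meet only in common nodes.
- The set $X\cap Y$ lies on the perimeter of $W$ and contains a choice of its pegs and corners. It appears on the boundary of the disc in perimeter order.

**Theorem 9** (Flat wall theorem [20, 12], in the form of [22]). *There are computable functions $a(p)$ and $\omega(p,r)$ such that, given a graph $G'$, an integer $p$, and an odd $r\ge3$, one can efficiently find one of the following:*

- *a clique of size $p$;*
- *a tree decomposition of width at most $\omega(p,r)$;*
- *a set $A$ with $|A|\le a(p)$, and a flat wall of height $r$ in $G'-A$ whose compass has treewidth at most $\omega(p,r)$.*

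When the algorithm of [22] reports a clique minor, the branch sets can be found by [20].

We prove one reduction for walls and one for cliques.

**Proposition 10.** *For all $q,a$ there is a computable odd $r$ with the following property. Suppose we are given $A\supseteq\{s,t\}$ with $|A|\le a$, and a flat wall of height $r$ in $G-A$ whose compass has treewidth at most $\omega$. Then we can efficiently find an irrelevant vertex or conclude that $G$ overflows.*

**Proposition 11.** *For every $q$ there are computable integers $p$ and $b_1\ge\dots\ge b_q\ge2$ with the following property. Suppose we are given $\omega$, sets $U_1\subseteq\dots\subseteq U_q\subseteq V(G)\setminus\{s,t\}$ with $|N(U_i)|\le b_i$, and a clique of size $p$ in $G[U_1]$. Then we can efficiently do one of the following:*

- *conclude that $G$ overflows;*
- *find an irrelevant vertex;*
- *find $i$ and $U\subseteq U_i$ such that $|U|\le|U_i|/2$, $|N(U)|\le b_i$, and $G[U]$ has treewidth greater than $\omega$.*

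## 4 Algorithm

### 4.1 Algorithm description

Take $p,b_1,\dots,b_q$ from Proposition 11. Take $r$ from Proposition 10 for $a=a(p)+b_1+2$, and put $\omega=\omega(p,r)$. The following algorithm computes $l(G;s,t)$ or reports overflow. It halts as soon as a subroutine reports overflow.

**Step 1.** Restrict $G$ to the block of $G+st$ containing $st$. If $G-\{s,t\}$ has treewidth at most $\omega$, apply Proposition 7 and halt. Otherwise put $U_1=\dots=U_q=V(G)\setminus\{s,t\}$.

**Step 2.** Apply Theorem 9 to $G[U_1]$.

**Step 3.** If it returns a set $A$ and a flat wall, apply Proposition 10 with $A\cup N(U_1)\cup\{s,t\}$. If it returns a clique, apply Proposition 11.

**Step 4.** If an irrelevant vertex was found, delete it and go to Step 1. If a pair $(i,U)$ was found, replace each of $U_1,\dots,U_i$ by $U$ and go to Step 2.

### 4.2 Correctness (proof of Theorem 1)

The sets $U_i$ always satisfy the hypotheses of Proposition 11, and $G[U_1]$ always has treewidth greater than $\omega$. So Step 2 returns a wall or a clique. Deleting an irrelevant vertex does not change the answer.

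Each return from Step 4 to Step 2 decreases the vector
$$(\lfloor\log_2|U_q|\rfloor,\dots,\lfloor\log_2|U_1|\rfloor)$$
lexicographically. Hence there are at most $(1+\log_2n)^q\le(2q)^{O(q)}n$ such returns between two deletions. There are at most $n$ deletions, so the running time is $f(q)\cdot n^{O(1)}$.

An allowed path exists exactly when $G$ overflows or the computed set is not contained in $F$. To find one, examine the edges in turn and delete each edge whose deletion leaves an allowed path. The remaining edges form such a path. ∎

## 5 Proof of Theorem 8

### 5.1 Proof sketch

Let $P$ be the unique allowed path, and call the other edges *chords*. Shift so that all edges of $P$ have label $1$. Then $1\notin F$, and **every $s$–$t$ path other than $P$ has its label in $F$**.

We study bundles of subpaths of $P$ that are joined by chords again and again. A bundle of fixed width can be rerouted in only boundedly many places (Lemma 12). A long bundle has bounded width (Lemma 13). Large treewidth, however, lets us widen any long bundle.

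### 5.2 Ladders

A *ladder* consists of $c$ disjoint subpaths of $P$, its *lanes*, and a sequence of *boxes*. Each lane has an upward direction, which need not agree with that of $P$. A box consists of one nonempty subpath of each lane, together with the chords having both ends in these subpaths. It is required to be connected. The boxes are disjoint and occur in the same upward order on all lanes.

We may discard boxes, merge consecutive boxes with everything between them, or reverse all lanes. We always trim the lanes to run from the first box to the last. The *lane graph* of a box records which lanes are joined by a chord in it.

For a box $B$, define a digraph $D(B)$ with two nodes $v^+,v^-$ for each vertex and the following arcs:

- $v^+\to v^-$ for every vertex $v$;
- $v^-\to u^+$ when $u$ is immediately below $v$ on a lane;
- $u^+\to v^-$ and $v^+\to u^-$ for every chord $uv$.

This is the residual network of the upward flow along the lanes, with unit vertex capacities. Call $B$ *rigid* if $D(B)$ is acyclic. A directed cycle must use an arc of the second kind. Augmenting along it gives $c$ disjoint paths from the bottom of $B$ to its top that omit a lane edge.

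The next proof is a pumping argument in the spirit of [21, 10]. The new point is to bound the number of states without bounding $\Gamma$.

**Lemma 12.** *A ladder with $c$ lanes has boundedly many non-rigid boxes.*

*Proof.* Suppose there are many, and keep only non-rigid boxes with the same lane graph. View paths running up the lanes as tokens on this graph. In one box we can move a token to an adjacent free lane, or join two adjacent tokens by a chord. The lane graph is connected, so boundedly many moves take any set of occupied lanes to any other set of the same size. Reserve enough boxes for such moves at both ends.

In each remaining box choose a rerouting $M_j$ of the $c$ lanes that omits a lane edge. Apply the pigeonhole principle to the partial products of the resulting permutations, and merge boxes. We may then assume that each path of $M_j$ starts and ends on the same lane. Let $x_a(j)$ be the label accumulated from lane $a$ through $M_1,\dots,M_j$.

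Call two lanes *capped* if a component of $P$ outside the lanes (possibly a single edge) joins their tops. Call the other lanes *open*. We claim that, as $j$ varies, the following take boundedly many values:
$$x_a(j)\ \text{ for open }a,\qquad x_a(j)x_b(j)^{-1}\ \text{ for capped }a,b.\tag{1}$$

For each quantity we build an $s$–$t$ path whose label is that quantity or its inverse, multiplied on both sides by elements independent of $j$. The path omits a lane edge, so its label lies in $F$. By symmetry, assume that $P$ first enters the lanes at a bottom.

*Case 1: $P$ last leaves the lanes at a top.* Move the token coming from $s$ to any lane $a$ and follow $M_1,\dots,M_j$. Then use the upper reserved boxes to move to the lane leading to $t$. This bounds every $x_a(j)$.

*Case 2: $P$ last leaves the lanes at a bottom.* For capped $a,b$, move the tokens coming from $s$ and $t$ to $\{a,b\}$. Let them follow $M_1,\dots,M_j$ and go up to the cap.

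For open $a$, the part of $P$ leaving the top of $a$ leads to the bottom of a lane. Start a third token there. Move it until it is adjacent to the token from $s$ or from $t$, and join the two. Move the remaining token to $a$, follow $M_1,\dots,M_j$, and go up to the top. This proves the claim.

So the quantities (1) agree for some $i<j$. Put $y_a=x_a(i)^{-1}x_a(j)$. Then $y_a=1$ for open $a$, and $y_a=y_b$ for capped $a,b$. Inserting $M_{i+1},\dots,M_j$ into $P$ gives a second path of label $1$, a contradiction. ∎

### 5.3 Fences

A *fence* over a tree $T$ has disjoint subpaths of $P$ as *rows*, one for each vertex of $T$, each with a left and a right end. Each of its *columns* has one chord for every edge of $T$, joining the corresponding rows. All these chords are disjoint, and they occur on each row in column order from left to right.

Suppose that the lane graphs of many boxes of a ladder contain $T$. Taking one chord per box then gives a fence over $T$ with many columns.

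**Lemma 13.** *There are bounded $k,m$ such that no fence has $k$ rows and $m$ columns.*

*Proof.* A chord traversed in the direction of $P$ has its label in $F$. By discarding columns, we may assume that all chords for the same edge of $T$ have the same label. There are then elements $g_a$ such that every path in the fence from row $a$ to row $b$ has label $g_a^{-1}g_b$.

A *stage* is the fence restricted to a subtree. Let its rows be $a_1,\dots,a_r$ in the order of $P$. The rest of $P$ consists of $r+1$ *arcs*: a first arc from $s$, a last arc to $t$, and inner arcs between row ends. For this stage, multiply all $g_a$ on the left so that $g_{a_1}=1$. Give the first arc the *value* $1$, the last arc the value $g_{a_r}$, and an inner arc traversed from $a$ to $b$ the value $g_ag_b^{-1}$. The label of an $s$–$t$ path made of arcs and paths in the stage is the product of the values of its arcs.

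Put $F'=F\cup\{1\}$. Using only the first and last arcs shows that $g_{a_r}\in F'$. A stage with at least two rows and two columns is 2-connected, apart from pendant paths attached at distinct vertices. So some $s$–$t$ path uses any prescribed inner arc and no other. Therefore **all values in all stages lie in $F'F'^{-1}$**, a set of at most $(q+1)^2$ elements.

An *embedding* of a stage $S$ into a stage $S'$ with more rows is a value-preserving injection of arcs that sends the first arc to the first and the last to the last. Inner arcs may be used in either direction. The rows of $S$ pair up its row ends, and the embedding transfers this pairing to some row ends of $S'$. If disjoint paths in $S'$ realize the transferred pairing, we obtain an $s$–$t$ path of label $1$ that omits an arc. This is impossible.

We use Higman's lemma [9] in the following form. In any infinite sequence of tuples of boundedly many words over a finite alphabet, some tuple consists of subsequences of the words of a later tuple. If the length of the $i$-th tuple is computably bounded in $i$, König's lemma gives a computable bound on when this first happens.

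**Claim A.** *There are bounded $L,m_1$ such that no fence with $m_1$ columns is over a star with $L$ leaves, or over a spider with legs of lengths $L,L,1$.*

Choose nested stages of the same shape, each with $L$-parameter larger than twice the number of rows of its predecessor plus two. The multisets of values are well-quasi-ordered, so one stage embeds into a later one.

View the transferred left ends as tokens, moving one token per column, and treat the right ends likewise. Any arrangement of these few tokens can be reached from any other. On a star, use the spare leaves. On a spider, push all tokens into one long leg and swap consecutive tokens using the other two legs. Thus we can join the left–left pairs, join the right–right pairs, and align the remaining tokens. Every pairing is realized, a contradiction. This proves Claim A.

Now let $T$ be a path, with rows numbered along $T$. Order the row ends of a stage cyclically, going down the left side and up the right side. A *gap* is a pair of consecutive ends. It is *regular* if the arcs at its two ends lead to the two ends of a different gap.

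**Claim B.** *If the number of columns exceeds a suitable bound, every stage has boundedly many irregular gaps.*

Suppose there are many. After discarding boundedly many, each lies on one side between rows $a,a+1$, and its arcs lead to rows $a',a''$ such that all of
$$a-2L,\dots,a+2L+1,\qquad a'-1,a',a'+1,\qquad a''-1,a'',a''+1$$
are rows of the stage. Each row occurs in boundedly many of these tuples, so many of the tuples are pairwise disjoint.

By Ramsey's theorem, assume that all tuples have the same pattern of equal and adjacent entries, and that the order on $P$ of the entries of tuples $i<j$ is independent of $i,j$. Say that two positions $u,v$ *interleave* if the order of $u_i$ and $v_j$, for $i\ne j$, depends on whether $i<j$. This is an equivalence relation. Within a class, the entries advance along $P$ in one direction, tuple by tuple. After the first and last tuples are dropped, distinct classes occupy disjoint subpaths of $P$. Take these subpaths as lanes, with one box spanned by each tuple.

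No row of the stage lies between $a$ and $a'$ on $P$, so they are on the same lane. The same holds for $a+1$ and $a''$. Hence the boxes are connected, and by Lemma 12 one of them is rigid. We work with its tuple.

Whenever two of its rows are joined by a sequence of adjacent rows of the tuple, $D(B)$ has a walk from the top of the first to the bottom of the second. To see this, start in the middle column, and on each row descend to a neighboring column. Write $u\prec v$ if row $u$ is below row $v$ on the same lane. Since $D(B)$ is acyclic, we get:

- (i) distinct rows joined by such a sequence are on distinct lanes;
- (ii) if $u\prec v$, and $u',v'$ are adjacent to $u,v$ respectively and share a lane, then $u'\prec v'$;
- (iii) adjacent rows have their upper ends on the same side of the fence, since otherwise two chords between them give a directed cycle.

By (i), the lanes $\lambda_j$ of the rows $a+j$ form a path. Suppose that an adjacency between rows of the tuple gives $\lambda_0$ or $\lambda_1$ a third neighbor. Whether or not this neighbor is on the path, we obtain a spider with legs $L,L,1$. It occurs in all boxes, contrary to Claim A.

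So, by (i), the row $a'$ has a neighbor $b'$ on $\lambda_1$, and $a''$ has a neighbor $b''$ on $\lambda_0$. By (iii) and symmetry, $a'$ is the next row of the stage above $a$, and $a''$ is the next above $a+1$. By (ii), $a+1\prec b'$ and $a\prec b''$. If $b'\ne a''$, then $a''\prec b'$, and (ii) gives $a\prec b''\prec a'$, which is impossible.

Hence $a'$ and $a''$ are adjacent. Both arcs arrive at lower ends, which are on the same side by (iii). The gap is regular, a contradiction. This proves Claim B.

Consider the stages formed by the first $r$ rows, for $r=1,2,\dots$. Cut the cyclic order of each at its irregular gaps. This gives boundedly many intervals. Two of them are the single ends of the first and last arcs. The inner arcs match the other intervals monotonically in pairs. No interval is matched to itself, since that would fix an end or a gap.

Record the cyclic arrangement of the intervals, how they are matched and in which directions, and the value of the last arc. There are boundedly many such records. For each matched pair, also record the word of values of its arcs.

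By Higman's lemma, within boundedly many stages one embeds into a later one with the cyclic order preserved. The transferred pairing is then non-crossing. With enough columns it is realized: join the left–left pairs and the right–right pairs innermost first, and then align the other tokens, whose orders agree. This contradiction bounds the length of a path in $T$. Claim A bounds the degrees of $T$, and the lemma follows. ∎

### 5.4 Completing the proof

Let $k$ be as in Lemma 13. Call a ladder *linked* if every two of its boxes are joined in $G$ by $2k+1$ disjoint paths.

A graph of large treewidth has a large vertex set in which any two subsets of equal size are joined by that many disjoint paths [19]. Cut $P$ into subpaths, each containing $2k+1$ vertices of this set. This gives a linked ladder with one lane and many boxes. By Lemma 13, it suffices to turn a linked ladder with $c<k$ lanes and many boxes into one with $c+1$ lanes and many boxes.

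Apply Lemma 12 to merged runs of boxes. We may then assume that the merge $B$ of all boxes $B_1,B_2,\dots$ is rigid. Let $Y_j$ be the set of vertices $v$ such that $v^-$ is reachable in $D(B)$ from $u^+$ for some top vertex $u$ of $B_j$. It meets each lane in a lower interval.

From any top of $B_{j+c}$ one can reach every top of $B_j$, because each connected box makes a further lane reachable. Since $D(B)$ is acyclic, $Y_j$ contains nothing above $B_{j+c}$.

If $v\in Y_j$ is not the highest vertex of $Y_j$ on its lane, then $v^+$ is reachable, so all neighbors of $v$ in $B$ belong to $Y_j$. Thus $c$ vertices separate $Y_j$ from the rest of $B$.

The set $Y_{j+c+1}\setminus Y_j$ contains $B_{j+c+1}$ and lies within the merge of $B_j,\dots,B_{j+2c+1}$. Suppose that this merge does not contain the last box, and that no chord joins it to a vertex off the lanes. Then $2c$ vertices separate $B_{j+c+1}$ from $B_1$ in $G$, contrary to linkedness.

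So, after merging runs, every box has a chord to a vertex off the lanes. Since degrees are bounded, many of these vertices are distinct. By the Erdős–Szekeres theorem, many of them occur monotonically on one component of $P$ minus the lanes. Use that component as a new lane, adding to each retained box the end of its chord. This proves Theorem 8. ∎

## 6 Proofs of the reductions

### 6.1 Spokes

Let $A\supseteq\{s,t\}$, and let $B$ be an induced 2-connected $H$-labeled subgraph of $G-A$ with $|H|\le q$. A vertex $x\in B$ is *clean* if no component of $G-A-B$ adjacent to $x$ has another neighbor in $B$. The union of these components is the *pocket* $\Pi_x$.

A *spoke* at $x$ is a path from some $a\in A$ to $x$ with all inner vertices in $\Pi_x$. Its *type* consists of $a$ and its label.

Each visit of a path to a pocket uses an edge at $A$. Hence a family of disjoint paths with ends in $A\cup B$ meets at most $2|A|$ pockets.

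**Lemma 14.** *In polynomial time one can find $E\subseteq V(B)$ with $|E|\le|A|(2|A|+1)$ such that, unless $G$ overflows, the spokes at clean vertices outside $E$ have at most $2q^3$ types for each $a\in A$.*

*Proof.* Fix $a$. Take two disjoint paths from $\{s,t\}$ that meet $B\cup\{a\}$ only in their ends. Put into $E$ the vertices whose pockets they meet.

Suppose one path ends at $a$. Any remaining spoke from $a$, followed by a path in $B$, completes an $s$–$t$ path. So these spokes have at most $q|H|$ labels.

Otherwise both paths end in $B$. Fix one remaining spoke from $a$, if there is one. Let it have label $\gamma_0$ and end $x_0$, and put $x_0$ into $E$. For another spoke from $a$, with label $\gamma$ and end $x\notin E$, join the ends of the two paths to $\{x,x_0\}$ disjointly in $B$. The resulting $s$–$t$ path has label $\sigma h(\gamma^{-1}\gamma_0)^{\pm1}h'\tau$, where $\sigma,\tau$ are fixed and $h,h'\in H$. So $\gamma$ has at most $2q|H|^2$ values. ∎

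If $x\notin E$ and $\Pi_x$ has treewidth at most $\omega$, apply Proposition 7 to $G[\Pi_x\cup\{a,x\}]$ with $2q^3$ in place of $q$. This computes the types at $x$ or shows that $G$ overflows. We also report overflow whenever the total number of types found exceeds the bound of Lemma 14.

### 6.2 Flat walls (proof of Proposition 10)

Let $G'$ be the component of $G-A$ containing the wall. We use the standard tracks of [12]. A path between nodes follows a curve in the disc, and disjoint paths follow disjoint curves because a flap has at most three nodes. The perimeter of a subwall follows a closed curve that avoids the interiors of the flaps. Its nodes separate the flaps inside the curve from the rest of $G'$.

We consider only subwalls surrounded by a further layer of the wall. The *territory* of such a subwall is the component containing it after this surrounding cycle is deleted from $G'$. Its *body* is the block of the territory that contains it.

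An *array* is a square grid of subwalls, its *cells*, whose surrounding cycles bound disjoint discs. Neighboring cells are joined by disjoint wall paths that meet no other cell's territory. Disjoint paths in the grid of cells give disjoint chains whose beads are the bodies of the cells.

**Choosing the vertex.** The bounded integers $L$ and $M$ below depend only on $q$ and $a$. They are taken large enough for the rerouting that follows.

By Lemma 5(2), either $G$ overflows or some cell of a large array has a body with $h\le q$. Starting from this cell, repeatedly pass to a much smaller subwall whose body has smaller $h$, using a decreasing sequence of heights fixed in advance. This stops within $q$ steps. We obtain a subwall $W_0$ with body $B$ and a height $\rho$, much smaller than that of $W_0$, such that all subwalls of $W_0$ of height at least $\rho$ have bodies with $h=h(B)$. Shift so that $B$ is $H$-labeled with $|H|=h(B)$.

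Take a subwall of $W_0$ whose territory avoids the set $E$ of Lemma 14. All vertices of $B$ in this territory are clean, and their pockets lie in the compass. So we can compute their spoke types.

Inside the outermost $L$ layers of this subwall, place an $M\times M$ array. If the territory of some cell has fewer types than that of the subwall, pass to this cell and repeat. There are boundedly many types, so the process stops, and the heights can be chosen so that the final cells have height at least $\rho$. We end with a subwall such that:

- it has concentric cycles $C_1,\dots,C_L$, numbered inwards, around an $M\times M$ array;
- every cell has a body with $h=|H|$;
- every spoke type occurring in its territory occurs in the territory of every cell.

Let $v$ be a wall vertex in a cell of the bottom row. We show that $v$ is irrelevant. The argument combines the combing of linkages [7] with the idea, used in [10], of correcting labels in many separate regions.

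**Few subpaths cross the cycles.** Fix $F$ and choose an allowed path $P$ with the fewest edges outside $C_1\cup\dots\cup C_L$. For this paragraph only, shift $P$ to have all labels $1$. In the union of $P$ and the cycles that meet it, contract the common edges, suppress the vertices outside $P$, and delete loops. The result has maximum degree at most four. Any $s$–$t$ path in it other than the image of $P$ lifts to a path with the same label and fewer edges outside the cycles. So Theorem 8 bounds its treewidth by $w$.

Put $g=2(w+2)$. There cannot be $g$ disjoint subpaths of $P$ that all meet the same $g$ cycles. Otherwise every second subpath stays disjoint from the others after contraction, and the unions of one such subpath with one cycle form a bramble of order at least $w+2$.

**Clearing a disc.** Let $G_i$ be the union of the flaps inside the track of $C_i$, together with the nodes of $C_i$. The path $P$ contains at most $2|A|$ spokes. So we can choose a long interval of indices $[i,i']$ such that none of these spokes ends in $V(G_i)\setminus V(G_{i'})$.

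Call the components of $P\cap G_i\cap B$ *segments*. An end of a segment is either the end of a spoke of $P$ or a node of $C_i$. Call ends of the second kind *outer*.

Fewer than $g+|A|$ segments meet $G_{i+g}$. The number of segments meeting $G_m$ does not increase with $m$. So there are $m\ge i+g$ and $j=m+2g+2\le i'$ such that every segment meeting $G_m$ also meets $G_j$. Call these segments *deep*. They have $k<2g$ outer ends in total.

Remove the deep segments and their spokes from $P$, keeping the outer ends and the vertices of $A$. What remains avoids $B\cap G_m$.

**Rerouting.** From each outer end, follow its old segment until it first reaches $G_{j-1}$. These $k$ paths are disjoint and meet all of $C_{m+1},\dots,C_{m+2g}$. Take also $k$ disjoint vertical wall paths from $C_{m+1}$ to distinct cells of the top row.

A set of fewer than $k$ vertices misses one of the old paths, one of the cycles, and one of the vertical paths. By Menger's theorem, their union contains $k$ disjoint paths from the outer ends to these cells.

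The tracks of the new paths cross the annulus between $C_i$ and $C_L$, so they preserve the cyclic order. The pairing of outer ends given by the old segments is non-crossing. We can therefore continue disjointly in the array, avoiding its bottom row, as follows. Call a cell *available* if $P$ meets no pocket in its territory. At most $2|A|$ cells are unavailable.

- For a segment with one outer end, go down through $q$ cells and on to an available cell. Finish in its territory with a spoke of the old type.
- For a segment with two outer ends, join the two paths by a U-shape through at least $q$ cells. Nest these shapes and take them below the paths just described.
- For a segment with no outer end, use a separate lower row. Join two available cells through $q$ other cells, and finish at both ends with spokes of the old types.

The old and new segments lie in $B$, so their labels are in $H$. By Lemma 5(1), each new segment can be given the label of the old one. We obtain an $s$–$t$ path of label $\psi(P)$ that avoids $v$. ∎

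### 6.3 Useful lemmas for cliques

Given a subgroup $H$ and a set $R$ of *roots*, call a path between two distinct roots *bad* if its label is not in $H$. Sharp packing theorems for such paths are due to Chudnovsky et al. [2] and Pap [18]. We prove a weak version that visibly works with black-box access to $\Gamma$. It needs no connectivity assumption.

**Lemma 15.** *Given a finite subgroup $H$ as a list, one can find in polynomial time either $k$ disjoint bad paths or at most $14k$ vertices meeting all bad paths.*

*Proof.* First consider a single path. Add three new roots, and join all pairs of roots by edges of label $1$. Let $K$ be the block containing the roots. Applying Lemma 4 and cutting the listed paths at roots, we either find a bad path or find that $\Gamma(K,r)\subseteq H$ for a root $r$. In the latter case there is no bad path, and all paths from roots to a given vertex of $K$ have labels in one coset $H\gamma$.

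Suppose we have $j<k$ disjoint bad paths without inner roots. We find $j+1$ such paths or a hitting set. Maintain a subpath of each, its *core*, and let $U$ be the union of the cores. Maintain also disjoint *legs*: paths from $R$ to $U$ with no other vertex in $R\cup U$. Both ends of every core have legs. Initially the cores are the whole paths, each with two one-vertex legs.

The *color* of a leg is $H\gamma$, where $\gamma$ is the label from its root along the leg and then along the original bad path to the first vertex of that path. Two legs of different colors on one core give a bad path. We maintain the following invariant on each core:

> The legs form two end runs of different colors, with at most one leg between them. Each end run has at most three legs, and it either has exactly three or contains a one-vertex leg.

Suppose $G-U$ has a bad path $Q$. While $Q$ meets a leg whose root is not an end of $Q$, follow that leg from its root to $Q$ and continue along one of the two halves of $Q$. One choice is bad, and it has fewer edges outside the legs. In the end $Q$ meets at most two legs. Every core retains two legs of different colors, so we have $j+1$ disjoint bad paths.

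Otherwise form $K$ for $G-U$. The *anchor* of a nontrivial leg is its last vertex in $K$. Delete the vertices of $U$ that have legs, and let $U'$ be the rest of $U$. Try to augment the disjoint paths from roots to anchors by one further path, ending in $U'$. If this fails, Menger's theorem gives a separator of size at most $7j$. Together with the at most $7j$ deleted vertices, it meets all $R$–$U$ paths, and hence all bad paths.

If it succeeds, shorten the paths to have no inner vertices in $R\cup U'$, and reattach the old tails to the anchors. No other path can enter a tail, since a tail lies behind its anchor. The old colors are unchanged, and one core has gained a leg.

If this core has two disjoint pairs of consecutive legs with different colors, we again have $j+1$ paths. Otherwise the invariant holds, except that an end run may have four legs. In that case drop its outermost leg and shorten the core. Each round adds a leg or shrinks $U$, so there are polynomially many rounds. ∎

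For a clique with at least three branch sets, all edges between branch sets lie in one block of the graph induced by their union. Call this block the *body* of the clique. It contains the bodies of all subcliques. We may replace each branch set by its intersection with the body, since this is connected and no such body changes.

A clique has *level* $\eta$ if every three of its branch sets have a body with $h\ge\eta$. Disjoint triples can be strung into a chain in any order, by entering and leaving each triple through different branch sets.

Consider a graph with a clique of size $p$. Let $\rho(T)$ be the least order of a separation $(V_1,V_2)$ such that $T\subseteq V_1$ and $V_2\setminus V_1$ contains a branch set. It can be computed by maximum flows. Every branch set that misses the separator lies in $V_2\setminus V_1$. Uncrossing two separations therefore shows that $\rho$ obeys the axioms of a matroid rank function as long as the ranks are below $p/2$. We use independence and closure only in this range.

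Robertson and Seymour [20, (5.3)] proved the following. If $T$ is independent and $p\ge2|T|$, then for every partition of $T$ there are disjoint connected subgraphs, one containing each part.

**Lemma 16.** *Let an $H$-labeled graph with $|H|\le q$ have a clique of level $|H|$ that is sufficiently large in terms of $q$ and $k$. Let $T$ be an independent set of size $k$. Any disjoint pairs in $T$ can be joined by disjoint paths that avoid the rest of $T$ and have prescribed labels in $H$.*

*Proof.* Choose $2k(k+1)$ disjoint groups of $k(3q+2)$ branch sets, all avoiding $T$. We claim that $T$ stays independent after the deletion of some group.

Suppose not. For each group $i$ there is then a set $S_i$ with $|S_i|<k$ that, once group $i$ is deleted, separates $T$ from all branch sets missed by $S_i$. Each $S_i$ meets fewer than $k$ groups. So we can keep $k+1$ groups, none of which is met by the set of another.

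Choose a further branch set $Y$ avoiding $T$ and these sets. By independence there are $k$ paths from $T$ to $Y$, disjoint outside $Y$. Stop each when it first meets $Y$ or a kept group. It has then met all but at most one of the $k+1$ sets $S_i$. This gives $k^2\le(k+1)(k-1)$, a contradiction.

In the deleted group, assign to each pair a chain of $q$ triples with an extra branch set at each end. Restore these extra branch sets, contracted to single vertices, and add them to $T$. They are adjacent to all remaining branch sets, so the enlarged set is independent. By the cited result, we can join the two vertices of each pair to the two ends of its chain, disjointly and avoiding the rest of $T$. Lemma 5(1) then corrects the labels. ∎

### 6.4 Cliques (proof of Proposition 11)

Put $p_{q+1}=3(2q+2)$. For $\eta=q,\dots,1$, put
$$k_\eta=30p_{\eta+1},\qquad b_\eta=14k_\eta+3,\qquad p_\eta=p_{\eta+1}p'_\eta,$$
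where $p'_\eta$ is sufficiently large in terms of $q$ and $b_\eta$. Let $p=p_1$.

**Raising the level.** This part adapts arguments of Geelen and Gerards [5] and of Geelen et al. [6]. The given clique has level $1$. Suppose we have a clique of size $p_\eta$ and level $\eta$ in which every two branch sets are joined by an edge of $G[U_1]$. If $\eta=q+1$, then $G$ overflows by Lemma 5(2).

Otherwise split the clique into $p_{\eta+1}$ subcliques of size $p'_\eta$. If all their bodies have $h>\eta$, merge each subclique into one branch set. This gives level $\eta+1$. So assume that we have a subclique whose body has $h=\eta$. Shift this body to be $H$-labeled with $|H|=\eta$, and restrict the branch sets to it.

Choose a spanning tree of each branch set and one edge between every two trees. Root each tree at a centroid for the ends of these edges. Then, among any more than half of the other trees, there are two that can be reached through this tree by paths sharing only its root. Apply Lemma 15 to the roots with $k=k_\eta$.

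Suppose it returns $k$ disjoint bad paths. While they meet a tree whose root is not one of their ends, reroute one of them to that root along the tree, keeping a bad half. This decreases the number of non-tree edges used. In the end only $2k$ trees are met. Call the others *free*.

From each of the $2k$ ends take two *extensions* through its tree, sharing only that end and stopping on entering two free trees. Choose all $4k$ of these free trees to be distinct. Let $J$ be the union of the bad paths and the extensions, and take the far ends of the extensions as new roots.

A set of fewer than $k/2$ vertices misses some bad path together with its four extensions. Adding edges of label $1$ between the four new roots makes this subgraph 2-connected, with a closed walk whose label is outside $H$. By Lemma 4, the subgraph contains a bad path between new roots. Since $k/2>14p_{\eta+1}$, Lemma 15 finds $p_{\eta+1}$ disjoint bad paths in $J$.

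These paths meet the free trees only at their ends. Merge each with the two trees at its ends and a further free tree. The body of these three trees has group $H$, and the bad path enlarges it. We have obtained a clique of size $p_{\eta+1}$ and level $\eta+1$.

So, unless $G$ overflows, Lemma 15 returns a hitting set at some level $\eta\le q$. Let $A$ be this set together with $s,t$, so that $|A|\le b_\eta-1$. Discard the branch sets meeting $A\cup N(U_\eta)$. The remaining ones lie in $U_\eta$.

Let $B$ be the block of $G-A$ containing their body, and restrict them to that body. Their roots lie in $B$ by the centroid property. Every path between roots in $B$ has its label in $H$, so Lemma 4 gives $h(B)=\eta$. Shift $B$ to be $H$-labeled. All its vertices are clean. From now on $\rho$ refers to $B$ and the remaining clique.

**Large pockets.** Call $x\in B$ *large* if $\Pi_x$ has treewidth greater than $\omega$. Suppose there is an independent set of $b_\eta+2$ large vertices. Join them to one branch set by paths that are disjoint outside it.

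At least two of these paths, together with their pockets, avoid $N(U_\eta)$. These two pockets lie in $U_\eta$. The smaller has at most $|U_\eta|/2$ vertices and at most $|A|+1\le b_\eta$ neighbors, and we return it. We may therefore assume that the large vertices have rank at most $b_\eta+1$.

**Choosing the vertex.** Take $E$ from Lemma 14, and compute the spoke types at all vertices that are neither large nor in $E$. For each type $\theta$, greedily choose an independent set $X_\theta$ of such vertices having a spoke of type $\theta$, stopping at size $6|A|+1$. Call $\theta$ *abundant* if this size is reached.

Let $X$ be the union of $E$, the sets $X_\theta$, and a basis of the large vertices. Its size is bounded in terms of $q$ and $b_\eta$. Every spoke at a vertex outside the closure of $X$ has an abundant type.

Choose $v\in B$ outside the closure of $X$. To see that one exists, take a separation attaining $\rho(X)$ with $V_1$ maximal. By uncrossing, every vertex outside $V_1$ will do.

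**The vertex is irrelevant.** Let $P$ be any $s$–$t$ path. Its intersection with $B$ consists of fewer than $|A|$ subpaths, each continued at both ends by a spoke. Let $T$ be the set of those ends that lie in the closure of $X$. Take a separation $(V_1,V_2)$ of $B$ attaining $\rho(T)$, and put $S=V_1\cap V_2$. Then $S$ is independent, and $V_1$ lies in the closures of both $S$ and $X$. In particular, $v\notin V_1$.

Consider the components of $P\cap B[V_2]$. An end of such a component is either in $S$, or outside $V_1$ and carrying a spoke of an abundant type $\theta$. A one-vertex component outside $V_1$ counts as having two ends.

Replace each end of the second kind by a vertex of $X_\theta$ whose pocket is not met by $P$, keeping the new ends together with $S$ independent. This is possible because at each step at most $4|A|$ vertices of $X_\theta$ are excluded by independence, and at most $2|A|$ by their pockets. The new ends lie outside $V_1$.

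The set $S$ and the new ends lie in the closure of $X$, so adding $v$ preserves independence. The resulting set is also independent in $B[V_2]$, for the branch sets that avoid $S$. Indeed, a separation of $B[V_2]$ with $S$ on its first side extends to $B$ by adding $V_1$ to that side.

Apply Lemma 16 in $B[V_2]$. Keep the one-vertex components in $S$, and replace every other component by a path with the same label between the corresponding ends, avoiding $v$. Attach spokes of the old types at the new ends. This gives an $s$–$t$ path of label $\psi(P)$ in $G-v$. ∎

## 7 Hardness for five paths (proof of Theorem 3)

Let $\Gamma=S_3\wr\mathbb Z$. It is generated by the shift $\tau$ and two distinct transpositions $\alpha,\beta$ in position $0$. With positions and exponents written in binary, its operations take polynomial time, so the problem is in NP. Put $\alpha_z=\tau^z\alpha\tau^{-z}$. Then $\alpha_z\beta\alpha_z\ne\beta$ exactly when $z=0$.

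Take a Subset Sum instance $w_1,\dots,w_m$ with target $K$, padded to include seven zeros. The graph has vertices $(i,j)$ for $i\in\mathbb Z_8$ and $0\le j\le m$. From $(i,j-1)$ there is an edge of label $1$ to $(i,j)$ and an edge of label $\tau^{w_j}$ to $(i+1,j)$. Add three *caps*:
$$(1,m)\to(3,m),\qquad(3,0)\to(5,0),\qquad(5,m)\to(7,m),$$
with labels $\alpha_{-K}$, $\beta$, and $\alpha_{-K}$ respectively. We ask for a path $P$ from $(1,0)$ to $(7,0)$ with label different from $\beta$, and paths $Q_i$ from $(i,0)$ to $(i,m)$ for $i=0,2,4,6$, all disjoint.

Draw the layers on a cylinder, and draw the caps as chords of its two end discs. Given five disjoint paths, close $P$ by the chord from $(7,0)$ to $(1,0)$. Close $Q_i\cup Q_{i+2}$ by one chord in each end disc. Two closed curves on the sphere cross an even number of times, and here only chords can cross. Applying this for $i=0,2,4$ in turn shows that $P$ uses the first, second, and third cap.

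Thus the paths $Q_i$ stay on the cylinder and divide it into four regions. The four subpaths of $P$ between its ends and caps must join $(i,0)$ to $(i,m)$ for the four odd values of $i$. We now have eight disjoint paths through layers of eight vertices. Between two consecutive layers they form a perfect matching of a 16-cycle, so either all go straight or all rotate.

Let $I$ be the set of steps at which they rotate, and put $z=\sum_{j\in I}w_j$. Exactly the sets $I$ of size divisible by eight occur. Because of the seven zeros, $z$ ranges over all subset sums. Finally,
$$\psi(P)=\tau^z\alpha_{-K}\tau^{-z}\,\beta\,\tau^z\alpha_{-K}\tau^{-z}=\alpha_{z-K}\,\beta\,\alpha_{z-K},$$
which differs from $\beta$ exactly when $z=K$. ∎

The corresponding problem for two, three, or four paths is left open.
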